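\documentclass[12pt,onecolumn,draftnocls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\mathsf h}
\newcommand{\ii}{\mathsf i}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Dd}{D^{\rm deg}}

\begin{document}

\title{The Degrees of Freedom Region of the Three-User MIMO Broadcast Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
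The degrees of freedom (DoF) region of the three-user MIMO (multiple-input multiple-output) broadcast channel with delayed channel state information at the transmitter (CSIT) is determined for every number of antennas at each of the four terminals, with no restriction on the coding scheme. The region is a polytope described by one explicit system of linear inequalities. It can be strictly smaller than the classical outer bound obtained by making the channel physically degraded. For instance, with four transmit antennas and receivers having three, two and two antennas, the sum-DoF is $56/17$ and not $10/3$. The region is achieved by a two-phase retrospective interference alignment scheme. The converse measures how fast information common to all three receivers can be created. It combines a conditional copying argument with an aligned images bound for quadruples of codewords.
\end{abstract}

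\section{Introduction}

\IEEEPARstart{T}{he} value of outdated channel knowledge is well understood in MIMO networks with two users. For arbitrary antenna numbers, the degrees of freedom (DoF) region with delayed CSIT is known for the broadcast channel (BC) \cite{VVbc} and for the interference channel \cite{VVic}. Mohanty, Vaze and Varanasi \cite{MVV} found the region of the interference channel when one transmitter has instantaneous CSIT and the other has delayed CSIT. In all these results the cost of delay is captured by one principle: antennas whose current channels are unknown to the transmitter are statistically equivalent. For the $K$-user BC this principle gives the physically degraded outer bound of Maddah-Ali and Tse \cite{MAT} and Vaze and Varanasi \cite{VVbc}.

With a third user and arbitrary antenna numbers, even the case in which all CSIT is delayed has remained open. For three receivers with equally many antennas, Abdoli, Ghasemi and Khandani \cite{AGK} found the sum-DoF unless the transmitter has between two and three times as many antennas as a receiver, and \cite{VVbc} found the region when it has at most twice as many. For unequal antenna numbers, inner bounds are given in \cite{AGK} and by Zhang and Wang \cite{ZW}. They meet the degraded bound only under additional conditions, and it was not known whether the gap is due to the schemes or to the bound.

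This paper determines the DoF region of the three-user MIMO BC with delayed CSIT for all antenna numbers. The degraded bound turns out not to be tight, for the following reason. When the transmitter serves one user alone, an equation that this user misses may be held in one form by the second receiver and in another form by the third. The degraded bound values this as highly as a single equation overheard by both. But neither form can be resent without disturbing one of the receivers. The transmitter can avoid the loss by superposing the symbols of different users, but only as far as their rates allow.

Our achievability scheme has two phases. The first mixes single-user and superposed transmissions, and lets a user whose symbols are exhausted recycle what the others overheard. The second sends random combinations of everything that is harmless to a chosen set of receivers. Superposition in the first phase goes back to the two-antenna scheme of \cite{MAT}, and is also used in \cite{AGK,ZW,KCE}. Scheduling by sets of receivers follows the feedback schemes for erasure channels \cite{Wang,GGT}, for which the degraded bound is tight with three users.

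The converse holds for arbitrary codes. In contrast, the converses of \cite{LAS,LTA}, which go beyond the degraded bound for the X channel and for the BC with hybrid CSIT, assume linear coding. We first show that every code has a schedule, which records the receivers that can reconstruct each signal level of each channel input. The estimate behind this is a discrete form of Kaufman's proof of Marstrand's projection theorem \cite{Kau}. The schedule obeys the constraints of our scheme up to one error term, the excess of information common to all receivers. We control this term by copying the messages as in the Zhang--Yeung inequality \cite{ZY}, and by extending the aligned images argument of Davoodi and Jafar \cite{DJ} from pairs of codewords to quadruples.

Section \ref{sec:model} gives the model. Section \ref{sec:main} states the results and works through an example. The general scheme is in Section \ref{sec:ach}, the converse is in Section \ref{sec:proofs}, and Section \ref{sec:concl} concludes.

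\section{The Channel Model}\label{sec:model}

The $(M,N_1,N_2,N_3)$ BC has a transmitter with $M$ antennas and receivers $R_1,R_2,R_3$ with $N_1\ge N_2\ge N_3\ge1$ antennas. We put $N=N_1+N_2+N_3$. Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$. At time $t$, receiver $R_i$ observes
\[
Y_i(t)=H_i(t)X(t)+\Xi_i(t).
\]
All entries of the matrices $H_i(t)\in\mathbb C^{N_i\times M}$ and of the noise vectors $\Xi_i(t)$ are independent $\mathcal{CN}(0,1)$ variables. We write $H(t)$ for the three matrices, and a superscript $t$ for a history up to time $t$.

The messages $W=(W_1,W_2,W_3)$ are independent and uniform, and $R_i$ wants $W_i$. The receivers know all channel matrices. \textbf{Delayed CSIT} means that $X(t)$ is an arbitrary function of $(W,H^{t-1})$. A code of length $n$ satisfies $\sum_t\E\|X(t)\|^2\le nP$. The DoF region $D$ is the closure of the set of limits, as $P\to\infty$, of achievable rate triples divided by $\log P$. Logarithms are to base 2.

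We need some dimensions associated with one channel use. Let $\cH_i$ be the row space of $H_i(t)$ and $\cH_S=\sum_{i\in S}\cH_i$. Almost surely $\cH_S$ has dimension
\[
r_S=\min\Big(M,\sum_{i\in S}N_i\Big),
\]
and $\cH_1\cap\cH_2\cap\cH_3$ has dimension $r_\cap=(r_1+r_2+r_3-2M)^+$. Put $r=r_{123}$ and
\[
\kappa=(r_{12}+r_{13}+r_{23}-r_1-r_2-r_3-r)^+,\qquad a_i=r-r_{jk},\qquad \beta_i=r_{ij}+r_{ik}-r-\kappa .
\]
The bracket defining $\kappa$ equals $\kappa-r_\cap$. Indeed, if $r_\cap>0$ then $r_{ij}=r=M$ for all pairs. If $r_\cap=0$, the bracket is the codimension of $(\cH_1\cap\cH_2)\oplus(\cH_1\cap\cH_3)$ in $\cH_1\cap\cH_{23}$. So $\kappa$ counts the equations of one receiver that the other two can rebuild together, beyond those it shares with one of them.

Let $\cH_0$ be the sum of the three pairwise intersections, let $\nu_0=\dim\cH_0$, and put $\nu_i=a_i+\kappa$. The dimension formula gives
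\begin{equation}\label{eq:dims}
\dim\big(\cH_i+(\cH_j\cap\cH_k)\big)=\beta_i=\nu_0+\nu_i,\qquad r_{ij}=\nu_0+\nu_i+\nu_j .
\end{equation}
In particular $\beta_i\ge r_i$ and $r_{ij}-r_i\ge\nu_j=a_j+\kappa$.

\section{Main Results}\label{sec:main}

For a DoF triple $d$ we write $m_i=d_i/r$.

\begin{defn}
The degraded bound $\Dd$ of \cite{MAT,VVbc} is the set of $d\ge0$ such that
\begin{equation}\label{eq:deg}
\frac{d_i}{r_i}+\frac{d_j}{r_{ij}}+\frac{d_k}{r}\le1\qquad\text{for all }(i,j,k).
\end{equation}
\end{defn}

\begin{defn}\label{def:star}
$D^\star$ is the set of $d\ge0$ for which there are eight numbers $\lambda_T\ge0$, $T\subseteq\{1,2,3\}$, with sum 1, such that for all $(i,j,k)$
\begin{eqnarray*}
L_0&\equiv& g_i:=\lambda_\emptyset+\lambda_i-m_i\ \ge\ 0;\\
L_1&\equiv& d_i\le r_i(\lambda_i+\lambda_{ij}+\lambda_{ik}+\lambda_{123});\\
L_2&\equiv& d_i\le r_{ij}(\lambda_i+g_k+\lambda_{ik});\\
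L_3&\equiv& d_i\le r\lambda_i+r_{ij}g_k+r_{ik}g_j;\\
L_4&\equiv& d_i\le \beta_i\lambda_i+r_{ik}\lambda_{ij}+r_{ij}\lambda_{ik}.
\end{eqnarray*}
\end{defn}

In the scheme, $\lambda_T$ is the fraction of time in which the signal is designed to cause no new interference at the receivers in $T$.

\begin{thm}\label{thm:main}
For all $(M,N_1,N_2,N_3)$, the DoF region of the three-user MIMO BC with delayed CSIT is $D=D^\star$.
\end{thm}
\begin{IEEEproof}
Section \ref{sec:ach} shows $D^\star\subseteq D$, and Section \ref{sec:proofs} shows $D\subseteq D^\star$.
\end{IEEEproof}

The next lemma shows that any gap between $D^\star$ and $\Dd$ involves $L_4$.

\begin{lem}\label{lem:ref}
Let $d\in\Dd$.
\begin{enumerate}
\item[(a)] Some $\lambda\ge0$ with sum 1 satisfies $L_0$--$L_3$. If $\kappa=0$, it also satisfies $L_4$.
\item[(b)] If some $\lambda$ meets all conditions of Definition \ref{def:star} except perhaps $\lambda_{123}\ge0$, then $d\in D^\star$.
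\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) Take $\lambda_\emptyset=0$, $\lambda_i=m_i$ and $\lambda_{jk}=\max(d_j/r_{ij}-m_j,\ d_k/r_{ik}-m_k)$, and let $\lambda_{123}$ be the remainder. Then $L_0,L_2,L_3$ are immediate, and $L_1$ is \eqref{eq:deg}. The right side of $L_4$ is at least $d_i-\kappa m_i$.

It remains to check $\lambda_{123}\ge0$. With $b_k=a_k/r_{ij}$ we have $\lambda_{jk}=\max(m_jb_k,m_kb_j)$. Order the users by the directions of the vectors $(b_l,m_l)$, so that $m_ib_j\ge m_jb_i$, $m_ib_k\ge m_kb_i$ and $m_jb_k\ge m_kb_j$. Then
\[
1-\lambda_{123}=d_i\Big(\frac1{r_{ij}}+\frac1{r_{ik}}-\frac1r\Big)+\frac{d_j}{r_{ij}}+m_k .
\]
The bracket is at most $1/r_i$ because $r_{ij}-r_i\ge r-r_{ik}$. Now apply \eqref{eq:deg}.

(b) If $\lambda_{123}<0$, join $\lambda$ to the vector from (a) and take the point of the segment with $\lambda_{123}=0$. It is nonnegative and satisfies $L_0$--$L_3$. When $\lambda_{123}=0$, $L_4$ follows from $L_1$.
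\end{IEEEproof}

\begin{cor}\label{cor:explicit}
If $\kappa=0$, then $D=\Dd$. If $\kappa>0$ and $M\le N_1+N_3$, then $D$ consists of the points of $\Dd$ that satisfy
\begin{equation}\label{eq:new}
2d_1+\Big(1+\frac M{N_2}\Big)d_2+\Big(1+\frac M{N_3}\Big)d_3+\frac\kappa M(d_1-d_2-d_3)\le2M .
\end{equation}
\end{cor}
\begin{IEEEproof}
The first claim follows from Theorem \ref{thm:main}, Lemma \ref{lem:ref}(a) and $D\subseteq\Dd$. The second is proved in Section \ref{sub:cor}.
\end{IEEEproof}

Table \ref{tab:cases} lists the cases.

\begin{table}[t]
\caption{The DoF region as the number of transmit antennas grows}\label{tab:cases}
\centering
\begin{tabular}{|c|c|c|}
\hline
Range of $M$ & $\kappa$ & Description of $D=D^\star$\\ \hline\hline
$M\le\max(N_1,N/2)$ & $0$ & \eqref{eq:deg}\\ \hline
$\max(N_1,N/2)<M\le N_1+N_3$ & $\min(2M-N,\,M-N_1)$ & \eqref{eq:deg} and \eqref{eq:new}\\ \hline
$N_1+N_3<M\le N_1+N_2$ & $N_3$ & $L_0$--$L_4$\\ \hline
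$N_1+N_2<M<N$ & $N-M$ & $L_0$--$L_4$\\ \hline
$M\ge N$ & $0$ & \eqref{eq:deg}\\ \hline
\end{tabular}
\end{table}

\begin{rem}\label{rem:ex}
For the $(4,3,2,2)$ BC, $\Dd$ contains $(2,\frac23,\frac23)$, whose sum is $\frac{10}3$. Here \eqref{eq:new} reads $9d_1+11d_2+11d_3\le32$. Adding twice the degraded bound $4d_1+3d_2+3d_3\le12$ gives $d_1+d_2+d_3\le\frac{56}{17}$. The example below attains this value.
\end{rem}

\begin{rem}
The degraded bound also fails for larger $M$. For the $(9,4,4,2)$ BC, the point $(72,72,18)/29$ meets all six inequalities \eqref{eq:deg} with equality. Adding $L_3$ to $L_4$ and using $L_1$ then forces $\lambda_1=\lambda_2=\lambda_3=0$ and equality in $L_3$. This requires $29\lambda_\emptyset=68/7$ for user 1 and $29\lambda_\emptyset=19/2$ for user 3. So the point is not achievable.
\end{rem}

\subsection{Example of Achievability Scheme}

We send $(72,20,20)$ data symbols over the $(4,3,2,2)$ BC in 34 slots. Call a linear combination \emph{harmless} to $R_i$ if it is a combination of $R_i$'s own symbols and of what $R_i$ has received. Noise is ignored.

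\textbf{\underline{Phase 1}} Each of the first 8 slots carries four symbols of $R_1$, which misses one equation. Both $R_2$ and $R_3$ hold a substitute, but they hold no equation in common. We keep the substitute of $R_2$ in four slots and that of $R_3$ in the other four.

Each of the next 5 slots carries $x_1+x_2$, where $x_i$ consists of four new symbols of $R_i$. Choose bases so that $H_1$ and $H_2$ share a row $h$, and call their other rows $H_1'$ and $H_2'$. The four entries of $hx_1$, $H_1'x_2$ and $H_2'x_1$ are harmless to $R_1$ and $R_2$, and they let both decode the slot. Another 5 slots do the same for $R_1$ and $R_3$.

We now have 24 combinations for the pair $R_1,R_2$, of which $R_2$ knows four, and likewise 24 for the pair $R_1,R_3$.

\textbf{\underline{Phase 2}} We send random mixtures of each group for 6 slots. Then $R_1$ lacks $6+6$ equations, and $R_2$ and $R_3$ lack 8 each. The $12+12$ equations overheard outside the pairs are harmless to everybody. Random mixtures of them supply the missing equations in 4 more slots.

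The schedule is $(\lambda_1,\lambda_\emptyset,\lambda_{12},\lambda_{13},\lambda_{123})=(8,10,6,6,4)/34$, and the sum-DoF is $112/34=56/17$.

\section{Achievability Scheme}\label{sec:ach}

It suffices to treat rational $(d,\lambda)$ in Definition \ref{def:star}. Fix a large integer $B$ and rescale, so that $d_i$ counts symbols, $\lambda_T$ counts slots, and all $m_i$ and $\lambda_T/B$ are integers. We use only $r$ transmit antennas, so $M=r$. The ordering of the $N_i$ plays no role in this section.

Noiseless signals are linear forms in the data symbols. Let $\cW_i$ be the span of the symbols of $R_i$, and let $\cU_i$ be the span of the forms it has received so far. The forms harmless to $R_i$ are $\cZ_i=\cW_i+\cU_i$. We follow $R_1$, since the others are treated in the same way. Put
\[
\cE_1=\cW_1\cap\cU_1,\quad \cE_0=\cW_1\cap\big(\cU_1+(\cZ_2\cap\cZ_3)\big),\quad \cE_j=\cW_1\cap(\cU_1+\cZ_j)\quad(j=2,3).
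\]
These spaces grow with time and satisfy $\cE_1\subseteq\cE_0\subseteq\cE_2\cap\cE_3$. Let $c_l$ be the codimension of $\cE_l$ in $\cW_1$. The plan is as follows.
\begin{enumerate}
\item Phase 1 sends all data symbols and achieves $\cE_2+\cE_3=\cW_1$. What $R_1$ still needs can then be supplied by forms harmless to one other receiver as well.
\item Phase 2 sends such forms and drives $c_1$ almost to zero.
\end{enumerate}

\underline{Phase 1} A slot is \emph{fresh} for user $i$ if it carries a vector $x_i$ of $M$ new symbols of that user. Let $o_i$ be the column of all forms $H_j(s)x_i(s)$ and $H_k(s)x_i(s)$, where $s$ runs over the slots fresh for $i$. Below, $\Phi_i$ and $\Psi_i$ are Gaussian matrices, drawn in advance and independently for each slot.
\begin{enumerate}
\item[(a)] Each user $i$ gets $\min(\lambda_i,m_i)$ fresh slots of its own, with $X=x_i$.
\item[(b)] In $\lambda_\emptyset$ shared slots, $X=x_1+x_2+x_3$. The slot is fresh for $i$ as long as user $i$ has new symbols. After that $x_i=\Phi_io_i$, and the slot is \emph{stale} for $i$.
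\item[(c)] Each user $i$ gets $(\lambda_i-m_i)^+$ more slots of its own, also called stale for $i$. In them $X=x_i+\Psi_iy_i$ with $x_i=\Phi_io_i$. Here $y_i$ lists the forms received by $R_i$ in those slots of (a) and (b) that are not fresh for $i$.
\end{enumerate}
By $L_0$, all symbols are sent and exactly $g_i$ slots are stale for $i$.

\begin{lem}\label{lem:phase1}
After Phase 1, almost surely $\cE_2+\cE_3=\cW_1$ and
\[
c_1\le r_1(\lambda_{12}+\lambda_{13}+\lambda_{123}),\quad c_0\le r_{13}\lambda_{12}+r_{12}\lambda_{13},\quad c_2\le r_{12}\lambda_{13},\quad c_3\le r_{13}\lambda_{12}.
\]
\end{lem}
\begin{IEEEproof}
Let $\{j,k\}=\{2,3\}$, and let $\xi$ be the $\cW_1$-component of $X$. In an own slot of user 1 we have $X\equiv x_1$ modulo $\cU_1$, so
\[
\cH_1x_1\subseteq\cE_1,\qquad\big(\cH_1+(\cH_2\cap\cH_3)\big)x_1\subseteq\cE_0,\qquad\cH_{1j}x_1\subseteq\cE_j .
\]
In a slot stale for $k$, the $\cW_k$-component of $X$ is $\tilde\Phi_ko_k$ for some matrix $\tilde\Phi_k$, which equals $\Phi_k$ in a shared slot. The pair $R_1,R_j$ can cancel this component using the slots fresh for $k$. Hence
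\[
\cH_{1j}(\xi-\tilde\Phi_kp_j)\subseteq\cE_j,
\]
where $p_j$ is the list $o_k$ with each $x_k(s)$ replaced by $\xi(s)$.

This gives families of $r_1\lambda_1$ forms in $\cE_1$, of $\beta_1\lambda_1$ forms in $\cE_0$, of $r_{1j}(\lambda_1+g_k)$ forms in $\cE_j$, and of $r\lambda_1+r_{12}g_3+r_{13}g_2$ forms in $\cE_2+\cE_3$. By $L_1$--$L_4$, it is enough to show that each family is either independent or spans $\cW_1$. The forms are polynomial in the matrices $\Phi,\Psi$. So, for fixed generic channels and a fixed family, it is enough to find one good choice of these matrices.

Multiply all $\Phi,\Psi$ by $\eta$ and let $\eta\to0$. Let $p_j^0$ be the limit of $p_j$, and $y_k^0$ the limit of the $\cW_1$-component of $y_k$. In slots fresh for user 1, the forms of the family tend to forms $hx_1$. Choose a maximal independent set of these limits and call its span $\cD$. All other forms are $O(\eta)$, after taking differences in case 4 below. Divided by $\eta$, they tend to the following limits, with linearly independent rows $h$ in each.
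\begin{enumerate}
\item In an own stale slot of user 1: $h\Phi_1o_1$.
\item In an own stale slot of user $k$, where $p_j=0$: $h\Psi_ky_k^0$.
\item In a shared slot stale for 1 and $k$: $h(\Phi_1o_1-\Phi_kp_j^0)$, $h\in\cH_{1j}$.
\item For the last family, in a shared slot fresh only for 1: $h(\Phi_2p_3^0-\Phi_3p_2^0)$, $h\in\cH_{12}\cap\cH_{13}$.
\end{enumerate}
Each limit involves only the matrices of its own slot. We claim that the limits can be given arbitrary values modulo $\cD$. This gives the required rank for small $\eta$.

Let $\cF_S$ be the span of $\cH_S(s)x_1(s)$ over all slots $s$ fresh for user 1. Then $\cF_{123}=\cW_1$, and $o_1$ spans $\cF_{23}$. If the family includes the forms for $\cE_j$, then
\[
\cF_{1j}\subseteq\cD+\operatorname{span}p_j^0,
\]
because a slot fresh for user 1 contributes to $p_j^0$ if it is fresh for $k$, and to $\cD$ otherwise.

In case 1, all fresh slots of user 1 are its own, so $\cF_1\subseteq\cD$. In case 2, $\cF_{1j}\subseteq\cD$ and $y_k^0$ spans $\cF_k$. Thus in each of the four cases the lists that occur span $\cW_1$ modulo $\cD$.

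This proves the claim, except when case 3 occurs for both values of $k$ in one slot. Given target forms $u_2,u_3$, we then need $o\in\cF_{23}$ with $u_2-o\in\cF_{12}$ and $u_3-o\in\cF_{13}$. Such an $o$ exists in $\cW_1$, since $\cF_{12}+\cF_{13}=\cW_1$. Adding an element of $\cF_1$ moves it into $\cF_{23}$.
\end{IEEEproof}

\underline{Phase 2} This phase has $B$ rounds. For each $T$ with $|T|\ge2$, a round has $\lambda_T/B$ slots in which the entries of $X$ are independent Gaussian elements of the current space $\bigcap_{i\in T}\cZ_i$.

Modulo $\cU_1$, the space $\cZ_1\cap\cZ_j$ equals $\cE_j$, and $\cZ_1\cap\cZ_2\cap\cZ_3$ equals $\cE_0$. A slot with $T=\{1,j\}$ therefore adds $r_1$ generic elements of $\cE_j$ to $\cE_1$. Since $H_kX$ becomes harmless to everybody, it also adds $r_{1k}$ generic elements of $\cE_j$ to $\cE_0$ and to $\cE_k$. A slot with $T=\{1,2,3\}$ adds $r_1$ generic elements of $\cE_0$ to $\cE_1$.

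Let $c_l(b)$ be the codimension after round $b$. Since $\cE_2+\cE_3=\cW_1$, Lemma \ref{lem:phase1} gives
\[
c_j(b)\le c_j(0)(1-b/B),\qquad j=2,3.
\]
In round $b$, either every element added to $\cE_0$ is new, or $\cE_0$ absorbs the current $\cE_2$ or $\cE_3$. In the first case $c_0$ falls by at least $c_0(0)/B$. In the second, $c_0(b)\le c_j(b-1)$ for some $j$. As $c_j(0)\le c_0(0)$, induction gives
\[
c_0(b)\le c_0(0)\big(1-(b-1)/B\big).
\]
In the same way, either $c_1$ falls by at least $c_1(0)/B$, or $c_1(b)\le c_0(b-1)$. Hence $c_1(B)\le2d_1/B$. The missing forms are sent one per slot, at a relative cost that vanishes as $B\to\infty$.

Every transmitted vector depends only on past channels. Use independent $\mathcal{CN}(0,P)$ symbols and normalize each coefficient matrix to meet the power constraint. Each receiver can then form its own symbols plus Gaussian noise, whose covariance is almost surely finite and does not depend on $P$. By Fatou's lemma, the mutual information per block is at least $(d_i-o(1))\log P$. Coding across blocks proves $D^\star\subseteq D$.

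\section{Proofs of Main Results}\label{sec:proofs}

The converse has two parts. Proposition \ref{prop:info} extracts from any code a schedule that is valid up to an error term $e$. Section \ref{sub:elim} then removes the error term.

Let $d\in\Dd$. The slacks in \eqref{eq:deg} are measured by
\[
w_{ij}=r_{ij}(1-d_j/r_j-m_k)-d_i\ge0,\qquad w_i=w_{ij}+w_{ik}.
\]
With a point $(A,g_1,g_2,g_3,e)\in\mathbb R^5$ we associate
\begin{align*}
\lambda_i&=m_i+g_i-A, & J_i&=r\lambda_i+r_{ij}g_k+r_{ik}g_j-d_i-e,\\
\bar\lambda_{jk}&=1-d_i/r_i-A-\lambda_j-\lambda_k, & S_i&=\beta_i\lambda_i+r_{ik}\bar\lambda_{ij}+r_{ij}\bar\lambda_{ik}-d_i+e,
\end{align*}
and $\gamma=rA-r_{23}g_1-r_{13}g_2-r_{12}g_3+e$. Substitution gives
\begin{equation}\label{eq:id}
J_i=a_ig_i-\gamma,\qquad J_i+S_i+\kappa\lambda_i=w_i .
\end{equation}
Let $\cR$ be the convex set on which $A$ and all $g_i,\lambda_i,\bar\lambda_{jk},J_i,S_i$ are nonnegative.

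\emph{If $\cR$ contains a point with $e=0$, then $d\in D^\star$.} Indeed, take $\lambda_\emptyset=A$ and $\lambda_{jk}=\bar\lambda_{jk}$, and let $\lambda_{123}$ be the remainder. Then $L_1$ is an equality, $L_2$ says $w_{ij}\ge0$, and $L_3,L_4$ say $J_i,S_i\ge0$. Lemma \ref{lem:ref}(b) applies.

\begin{prop}\label{prop:info}
If $d$ is achievable, then $d\in\Dd$, and $\cR$ contains a point with the following properties.
\begin{enumerate}
\item[(a)] $0\le e\le rg_1+r_{12}\lambda_3+r_{13}\lambda_2$.
\item[(b)] Let $N_1+N_2<M<N$. Let $N_i>N_j$, and let either $k=3$ or $N_k>N_3$. Put $U=J_i/a_i+(J_i+S_i)/\kappa$. Then
\begin{align}
e&\le r_{jk}J_i/a_i+r_{ik}\lambda_j+r_{ij}(U+\lambda_k),\label{eq:b1}\\
e&\le r_{jk}J_i/a_i+r_{ik}\lambda_j+r_{ij}J_k/a_k+\kappa N_3U/N_i.\label{eq:b2}
\end{align}
\end{enumerate}
\end{prop}

\subsection{Two Lemmas on Signal Levels}

Take a sequence of codes with $P\to\infty$, error probabilities tending to zero, and DoF triple $d$. Everything below is conditioned on $H^n$. We write $\hh$ and $\ii$ for the limits of entropy and mutual information divided by $n\log P$, and put
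\[
\av{x}=\lim\frac1{n\log P}\sum_t\E\,x(t).
\]
Only finitely many limits occur, and we pass to a subsequence along which all exist.

A variable with $\hh=0$ is \emph{negligible}, and may be added to or dropped from any conditioning. A sequence of nonnegative integers with $\av x<\infty$ is negligible, since the entropy of $x(t)$ is at most $2+\log(1+\E x(t))$.

The \emph{observation through} a space of row vectors is $[G(t)X(t)]$, where the rows of $G(t)$ are an orthonormal basis of the space and $[\cdot]$ rounds to Gaussian integers. By the power constraint, an observation through $q$ dimensions has $\hh\le q$. All our spaces are sums of intersections of the $\cH_i$. By unitary invariance, each is uniformly distributed.

The letter $C$ denotes constants that depend only on the antenna numbers. The letter $K\ge1$ denotes factors that depend on the nonzero angles between our spaces. These factors are algebraic functions of the real and imaginary parts of $H(t)$. They are therefore bounded by ratios of polynomials, so $\E\log K<\infty$. In particular, the observation through a sum of spaces and the observations through its summands determine each other up to negligible variables.

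A vector is \emph{within level $\ell$} of a set if its distance from the set is at most $K2^{\ell/2}$. It is \emph{known to level $\ell$} if it is within level $\ell$ of a known point.

\begin{lem}\label{lem:count}
Fix a bounded number of affine subspaces of $\mathbb C^q$, with dimensions $q_p$ and $q_1=0$, and integers $\ell_p\ge0$. Put $q(\ell)=\min(\{q\}\cup\{q_p:\ell_p<\ell\})$. At most $CK^{2q}2^{\sum_{\ell\ge1}q(\ell)}$ lattice points are within level $\ell_p$ of the $p$th subspace for every $p$.
\end{lem}
\begin{IEEEproof}
Start with one ball of radius $K2^{\ell_1/2}$ and descend through the smaller thresholds $\ell_p$, ending at 0. If $\ell'<\ell''$ are consecutive thresholds, then $q(\ell)$ has a constant value $q'$ on $(\ell',\ell'']$. The part of a ball of radius $O(K2^{\ell''/2})$ within level $\ell'$ of a $q'$-dimensional affine space is covered by $O(2^{q'(\ell''-\ell')})$ balls of radius $O(K2^{\ell'/2})$. Finally, a ball of radius $O(K)$ contains $O(K^{2q})$ lattice points.
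\end{IEEEproof}

If $G$ has orthonormal rows spanning a uniform $q$-dimensional space, then for fixed vectors $u,v$
\begin{equation}\label{eq:ball}
\Pr\big(\|Gu\|^2\le2M,\ \|Gv\|^2\le2M\big)\le C\max(1,\|u\|^2)^{-q}\max\big(1,\operatorname{dist}(v,\mathbb Cu)^2\big)^{-q}.
\end{equation}
For a Gaussian matrix in place of $G$ this is clear, because the images of $u$ and of the part of $v$ orthogonal to $u$ are independent. The bound transfers to $G$ because the operator norm of a Gaussian matrix is independent of its row space and is at most 1 with positive probability.

\begin{lem}\label{lem:level}
Let $V$ be the observation through one of our spaces, of dimension $q\ge1$, and let $W_S$ be a set of messages. Let $\iota(t)$ be minus the logarithm of the conditional probability of the realized $V(t)$ given $(V^{t-1},W_S)$, and put $x(t)=\lceil\iota(t)/q\rceil$. Thus $\hh(V^n|W_S)=q\av x$.
\begin{enumerate}
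\item[(a)] There is a negligible function $\pi$ of $(W,H^n)$, which includes $x^n$, such that $X(t)$ is known to level $x(t)$ from $(V^t,W_S,\pi)$.
\item[(b)] If $V'$ is the observation through a larger space of dimension $q'$, then $\hh(V'^n|W_S)\le(q'/q)\,\hh(V^n|W_S)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $p$ be the law of $X(t)$ given $(V^{t-1},W_S,H^n)$. By delayed CSIT, $p$ depends on the channels only through $H^{t-1}$. Let $X^\circ$ be a conditionally independent copy of $X(t)$ given $(V^t,W_S,H^n)$. By \eqref{eq:ball},
\[
\E\Big[2^{-\iota(t)}\|X(t)-X^\circ\|^{2q}\Big]=\E\sum_{u,v}p(u)p(v)\,\mathbf 1\{[Gu]=[Gv]\}\,\|u-v\|^{2q}\le C .
\]
So the same bound holds with $X^\circ$ replaced by some function $\hat X$ of $(V^t,W_S,H^n)$. The lattice vector $[2^{-x(t)/2}(X(t)-\hat X)]$ has bounded second moment and hence bounded entropy. Let $\pi$ consist of these vectors and $x^n$. This proves (a).

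Given $(V^n,W_S,\pi)$, the vector $V'(t)$ is known to level $x(t)$. It is also within level 0 of a known affine space of dimension $q'-q$. Lemma \ref{lem:count} gives $\hh(V'^n|V^n,W_S)\le(q'-q)\av x$, which proves (b).
\end{IEEEproof}

Part (b) is the familiar consequence of statistical equivalence \cite{VVbc}. Part (a) is what allows us to go further.

\subsection{Proof of Proposition \ref{prop:info}(a)}\label{sub:a}

\textbf{Step 1: the schedule.} Let $G_0$ be an orthonormal basis of $\cH_0$. Extend it by $\nu_i$ rows $G_i$ to an orthonormal basis of $\cH_i+\cH_0$. Put
\[
V_i=([G_0X],[G_iX]),\qquad Z_i=(W_i,V_i^n).
\]
Lemma \ref{lem:level}, applied to $V_i$ and $W_i$, gives $\iota_i$, $x_i$ and $\pi_i$. For an integer $\ell\ge1$, the \emph{type} of the pair $(t,\ell)$ is
\[
T=\{i:x_i(t)<\ell\}.
\]
For functions of $(t,\ell)$, let $\av\cdot$ include a sum over $\ell$. For $T\ne\{1,2,3\}$, let $\lambda_T$ be the value of $\av\cdot$ on the indicator of type $T$. We take $A=\lambda_\emptyset$ and $g_i=A+\lambda_i-m_i$. Then
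\begin{equation}\label{eq:hZ}
\hh(Z_i)=d_i+\beta_i\av{x_i},\qquad\av{x_i}=A+\lambda_j+\lambda_k+\lambda_{jk}.
\end{equation}

Let $\bar V_i$ be the observation through $\cH_i$. It determines $H_iX$ up to an error of norm $C\|H_i\|$, so $I(W_i;Y_i^n|\bar V_i^n)\le Cn$. By Fano's inequality, $\hh(W_i|\bar V_i^n)=\hh(W_i|V_i^n)=0$. Lemma \ref{lem:level}(b) now gives
\begin{gather*}
d_i\le r_i-\hh(\bar V_i^n|W_i)\le r_i(1-\av{x_i}),\\
r_{ij}\av{x_i}\ge d_j+\hh(V_i^n,V_j^n|W_i,W_j),\qquad \hh(V_i^n,V_j^n|W_i,W_j)\ge r_{ij}m_k .
\end{gather*}
Hence $d\in\Dd$ and $\bar\lambda_{jk}\ge\lambda_{jk}\ge0$. Also, $I_{ij}=\ii(Z_i;Z_j)$ is at most $\beta_i\av{x_i}+\beta_j\av{x_j}-r_{ij}m_k$. By \eqref{eq:dims} this says
\begin{equation}\label{eq:I}
I_{ij}\le\nu_0(A+\lambda_k)+\beta_i(\lambda_j+\lambda_{jk})+\beta_j(\lambda_i+\lambda_{ik})+r_{ij}g_k .
\end{equation}

To see that $g_i\ge0$, condition on $W_j,W_k,\pi_j,\pi_k$ and all past observations. Suppose $x_j(t)\le x_k(t)$. Each possible value of $V_j(t)$ has probability at least $2^{-\beta_jx_j(t)}$ given $(V_j^{t-1},W_j)$, so there are at most $2^{\beta_jx_j(t)}$ of them. By Lemma \ref{lem:count}, the other observations at time $t$ then need at most $(r-\beta_j)x_j(t)+O(1+\log K)$ more bits. Therefore $d_i\le r\av{\min(x_j,x_k)}=r(A+\lambda_i)$.

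\textbf{Step 2: common information.} Let $Q(t)$ consist of $[G_0X]$ and the three vectors $[2^{-\max(x_j,x_k)/2}G_iX]$. For each user $l$, the data $(V_l^t,W_l,\pi_1,\pi_2,\pi_3)$ determine $Q(t)$ up to a bounded error. Let $\Pi$ consist of $\pi_1,\pi_2,\pi_3$ and all these errors. Then $\Pi$ is a negligible function of $(W,H^n)$, and $Q^t$ is a function of $(V_l^t,W_l,\Pi)$ for every $l$. We claim that
\begin{equation}\label{eq:Q}
\hh(Q^n)\ge e_0:=\nu_0(A+\lambda_1+\lambda_2+\lambda_3)+\beta_1\lambda_{23}+\beta_2\lambda_{13}+\beta_3\lambda_{12}.
\end{equation}

Define $\iota_i'(t)$ like $\iota_i(t)$, with $\Pi$ added to the conditioning. The sum $\sum_t\E(\iota_i-\iota_i')$ equals $I(V_i^n;\Pi|W_i)$, and $\Pr(\iota_i'-\iota_i>u)\le2^{-u}$ for $u\ge0$. Hence $\av{|\iota_i-\iota_i'|}=0$.

Fix a value of $\Pi$ and a time $t$, and let $x_i(t)$ be the largest of the three levels. Given $Q(t)$, the vector $V_i(t)$ has at most $C2^{\nu_i\max(x_j,x_k)}$ values. Conditioning further on $(V_i^{t-1},W_i)$ shows that the entropy of $Q(t)$ given $Q^{t-1}$ is at least
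\[
\E[\iota_i'(t)\,|\,\Pi]-\nu_i\max(x_j,x_k)-C .
\]
After averaging and summing over $t$, we may replace $\iota_i'$ by $\beta_ix_i$. In $\beta_ix_i-\nu_i\max(x_j,x_k)$, a level with $|T|\le1$ counts $\nu_0$ and a level of type $\{j,k\}$ counts $\beta_i$. This proves \eqref{eq:Q}.

\textbf{Step 3: four copies.} From now on we also condition on $\Pi$. Let $\tilde W$ be a conditionally independent copy of $W$ given $Z_3$. Accents indicate the message from which a variable is computed. Put
\[
\Sigma=(Z_1,\tilde Z_2),
\]
and let $(W',\tilde W')$ be a conditionally independent copy of $(W,\tilde W)$ given $\Sigma$. Each of the four messages has the law of $W$, all have the same levels $x_i(t)$, and
\begin{equation}\label{eq:cycle}
Z_1=Z_1',\qquad\tilde Z_2=\tilde Z_2',\qquad Z_3=\tilde Z_3,\qquad Z_3'=\tilde Z_3' .
\end{equation}
Define the error term by
\[
e=\ii(Z_1;\tilde Z_2)-e_0 .
\]
Both $Z_1$ and $\tilde Z_2$ determine $Q^n=\tilde Q^n$. So $e+e_0\ge\hh(Q^n)$, and $e\ge0$ by \eqref{eq:Q}. Data processing gives $e+e_0\le I_{23}$. With \eqref{eq:I} this yields $e\le r_{23}g_1+\nu_2\lambda_3+\nu_3\lambda_2$, which implies the bounds in (a). It remains to prove $S_i\ge0$ and $J_i\ge0$.

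At each time put $\Delta=X-\tilde X$ and $\Delta'=X'-\tilde X'$, and consider the four distances
\[
\rho_1=\|X-X'\|,\quad\rho_2=\|\tilde X-\tilde X'\|,\quad\rho_3=\operatorname{dist}(\Delta,\mathbb C\Delta'),\quad\rho_4=\|\Delta\| .
\]
With $x_4=x_3$, let
\[
\alpha_p=\min\big(x_p,\lceil\log^+\rho_p^2\rceil\big),\qquad z_p(t,\ell)=\mathbf 1\{\alpha_p<\ell\le x_p\}.
\]
By \eqref{eq:cycle} and Lemma \ref{lem:level}(a), $\rho_p\le K2^{\alpha_p/2}$. Also $z_4\le z_3$.

\textbf{Step 4: the bound on $S_i$.} By \eqref{eq:dims} and \eqref{eq:hZ},
\[
e+e_0+\nu_i\av{\max(x_j,x_k)}-\hh(Z_i)=\beta_i\lambda_i+r_{ik}\lambda_{ij}+r_{ij}\lambda_{ik}-d_i+e\le S_i .
\]
For user 3 we have $\hh(Z_3)\le\hh(Q^n)+\nu_3\av{\max(x_1,x_2)}$, so $S_3\ge0$.

For user 1 we have $\hh(Z_1)=e+e_0+\hh(Z_1|\tilde Z_2)$. From $\tilde Z_2$ we know $[G_0X]$, and we know $X=\tilde X+\Delta$ to level $\max(x_2,\alpha_4)$. So $\hh(Z_1|\tilde Z_2)\le\nu_1\av{\max(x_2,\alpha_4)}$. User 2 is symmetric. Thus
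\begin{equation}\label{eq:S}
S_1\ge\av{\sigma_1},\quad S_2\ge\av{\sigma_2},\qquad\text{where }\sigma_1=\nu_1z_4\mathbf 1\{2\in T\},\quad\sigma_2=\nu_2z_4\mathbf 1\{1\in T\}.
\end{equation}

\textbf{Step 5: the bound on $J_i$.} Put $(\hat Z_1,\hat Z_2,\hat Z_3)=(\tilde Z_1,Z_2,Z_3)$. We first show
\begin{equation}\label{eq:ZY}
\ii(\hat Z_i;\Sigma)\le I_{ij}+I_{ik}-e-e_0 .
\end{equation}
For $i=3$ this is an identity, since $Z_1$ and $\tilde Z_2$ are independent given $Z_3$. For $i=1$,
\[
\ii(\tilde Z_1;\Sigma)\le I_{12}+\ii(\tilde W;Z_1|\tilde Z_2)=I_{12}+\ii(\tilde W;Z_1)-\ii(\tilde Z_2;Z_1),
\]
and $\ii(\tilde W;Z_1)=I_{13}$. The case $i=2$ is symmetric.

Next we bound $\hh(\hat Z_i|\Sigma)=\hh(\hat Z_i|\Sigma,W',\tilde W')$. Here $X'$, $\tilde X'$ and $[G_0X]$ are known, and the $\alpha_p$ may be revealed. The only unknown is $[G_1\tilde X]$, $[G_2X]$ or $[G_3X]$, respectively. In the following list, an entry $(\alpha,q)$ means that the vector is within level $\alpha$ of a known affine space of dimension at most $q$:
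\begin{equation}\label{eq:list}
\begin{array}{ll}
G_1\tilde X:&(\alpha_2,0),\ (\alpha_4,0),\ (\alpha_3,1),\ (\alpha_1,a_1);\\
G_2X:&(\alpha_1,0),\ (\alpha_4,0),\ (\alpha_3,1),\ (\alpha_2,a_2);\\
G_3X:&(\alpha_1,0),\ (\alpha_2,0),\ (\alpha_4,a_3).
\end{array}
\end{equation}
In the first row, the first entry is the definition of $\rho_2$. The next two follow from $G_1\tilde X=G_1X'-G_1\Delta+O(1)$. For the last, \eqref{eq:cycle} shows that $\tilde X-\tilde X'$ has bounded projection on $\cH_2$, and that its projection on $\cH_3$ agrees with that of $X-X'$ up to $O(1)$. So it is within level $\alpha_1$ of the kernel of $\cH_{23}$, whose image under $G_1$ has dimension $a_1$.

The second row is symmetric. For the third, $G_3X=G_3\tilde X+O(1)$ gives the first two entries. The last holds because the projection of $X$ on $\cH_{12}$ is known to level $\alpha_4$.

Let $q_i(t,\ell)$ be the dimension that Lemma \ref{lem:count} assigns to row $i$ of \eqref{eq:list}. Since $\alpha_p\le x_p$, it is at most
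\[
q_i^0=\nu_i\mathbf 1\{T=\emptyset\}+a_i\mathbf 1\{T=\{i\}\}.
\]
Put $\zeta_i=q_i^0-q_i\ge0$. Then $\hh(\hat Z_i|\Sigma)\le\nu_iA+a_i\lambda_i-\av{\zeta_i}$. By \eqref{eq:I},
\[
I_{ij}+I_{ik}-e_0\le\nu_0A+\beta_i(\lambda_j+\lambda_k+\lambda_{jk})+r_{jk}\lambda_i+r_{ij}g_k+r_{ik}g_j .
\]
Combining these two bounds with \eqref{eq:ZY} and \eqref{eq:hZ} gives
\begin{equation}\label{eq:J}
J_i\ge\av{\zeta_i}\ge0 .
\end{equation}
So the point lies in $\cR$, and part (a) is proved.

\subsection{Proof of Proposition \ref{prop:info}(b)}

Now $N_1+N_2<M<N$. Hence $\nu_0=0$, $r_{ij}=N_i+N_j$ and $\beta_l=\nu_l=N_l=a_l+\kappa$, with $a_l,\kappa\ge1$. The row spaces of $G_1,G_2,G_3$ are independent.

\textbf{Step 6: aligned quadruples.} Let $\Omega$ be the set of quadruples $(w,\tilde w,w',\tilde w')$ of message triples whose components obey the equalities between messages contained in \eqref{eq:cycle}. With $d_\Sigma=d_1+d_2+d_3$,
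\[
\lim\frac{\log|\Omega|}{n\log P}=4d_\Sigma-d_1-d_2-2d_3 .
\]
By its construction, the random quadruple of Step 3 has normalized entropy
\[
2\hh(W,\tilde W)-\hh(\Sigma)=4d_\Sigma-\hh(Z_1)-\hh(Z_2)-2\hh(Z_3)+e+e_0 .
\]

For a fixed $u\in\Omega$, the four inputs at time $t$ are functions of $H^{t-1}$. So is
\[
\chi_t(u)=N_1\log^+\rho_1^2+N_2\log^+\rho_2^2+N_3\log^+\rho_3^2+N_3\log^+\|\Delta'\|^2 .
\]
Say that $u$ is \emph{aligned} at time $t$ if its observations at that time agree as in \eqref{eq:cycle}. By \eqref{eq:ball}, this has probability at most $C2^{-\chi_t(u)}$ given $H^{t-1}$. Therefore the weight
\[
\omega(u)=\prod_{t=1}^nC^{-1}2^{\chi_t(u)}\,\mathbf 1\{u\text{ is aligned at time }t\}
\]
has mean at most 1.

For fixed $H^n$ and any law on $\Omega$, the entropy plus the mean of $\log\omega$ is at most $\log\sum_u\omega(u)$. Apply this to the random quadruple, which is aligned at all times, and average over $H^n$. By Jensen's inequality, its entropy plus $\sum_t\E\chi_t$ is at most $\log|\Omega|+n\log C$. Since $\Delta'$ and $\Delta$ have the same law, \eqref{eq:hZ} gives
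\[
e+e_0\le\av{N_1z_1+N_2z_2+N_3z_3+N_3z_4}.
\]
On a level of type $\{j,k\}$ we have $z_j=z_k=0$, and the level contributes $N_i$ to $e_0$. Hence
\begin{equation}\label{eq:eps}
e\le\av\varepsilon,\qquad\varepsilon=N_3z_4+(N_1z_1+N_2z_2+N_3z_3)\mathbf 1\{|T|\le1\}.
\end{equation}

\textbf{Step 7: comparison level by level.} Let $(i,j,k)$ be as in (b). Then $i\ne3$, and $a_l\ge2$ for each $l\in\{i,k\}$ other than 3. Put
\[
v=\zeta_i/a_i+(\zeta_i+\sigma_i)/\kappa .
\]
By \eqref{eq:S} and \eqref{eq:J}, $\av v\le U$. By \eqref{eq:eps}, it therefore suffices to show, for every $(t,\ell)$, that
\begin{equation}\label{eq:pointwise}
\varepsilon\le r_{jk}\frac{\zeta_i}{a_i}+r_{ik}\mathbf 1\{T=\{j\}\}+\min\Big(r_{ij}\big(v+\mathbf 1\{T=\{k\}\}\big),\ r_{ij}\frac{\zeta_k}{a_k}+\frac{\kappa N_3}{N_i}v\Big).
\end{equation}

\emph{Levels with $T=\emptyset$.} By \eqref{eq:list}, $\zeta_l\ge N_l-1\ge\max(a_l,\kappa)$ whenever $z_{l'}=1$ for a user $l'\ne l$. Also, $\zeta_i\ge\kappa$ whenever $z_i=1$.
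\begin{itemize}
\item If $z_j=1$ or $z_i=z_k=1$, then $\zeta_i/a_i$, $\zeta_k/a_k$ and $v$ are all at least 1. Here $\varepsilon\le N+N_3\le r_{jk}+r_{ij}$.
\item If only $z_i$ among $z_1,z_2,z_3$ equals 1, then $\zeta_k/a_k\ge1$ and $v\ge1$. Here $\varepsilon=N_i\le r_{ij}$.
\item If only $z_k$ does, then $\zeta_i/a_i\ge1$. Here $\varepsilon\le N_k+N_3\le r_{jk}$.
\end{itemize}
If none does, $\varepsilon=0$.

\emph{Levels with $T\ne\emptyset$.} We treat the two terms of $\varepsilon$ separately. Suppose $z_4=1$, so that $T\subseteq\{1,2\}$. Either $T=\{i\}$ and $\zeta_i=a_i$, or $\sigma_i=N_i$. In both cases $v\ge N_i/\kappa$. Thus always
\[
N_3z_4\le\kappa N_3v/N_i\le r_{ij}v .
\]
The second term vanishes unless $T=\{l\}$, and it is then at most $N-N_l$. For $l=j$, and for $l=k$ in the first branch of the minimum, this is covered by the indicator in \eqref{eq:pointwise}. It remains to bound the term by $(N-N_l)\zeta_l/a_l$ for $l\in\{i,k\}$. If $z_1=1$ or $z_2=1$, then $\zeta_l=a_l$ by \eqref{eq:list}. Otherwise the term is $N_3z_3$. If it is nonzero, then $l\ne3$, so $\zeta_l\ge a_l-1\ge a_l/2$ and $N_3\le(N-N_l)/2$.

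This proves \eqref{eq:pointwise} and completes the proof of Proposition \ref{prop:info}.

\subsection{Proof of the Converse in Theorem \ref{thm:main}}\label{sub:elim}

Let $d$ be achievable. If $\kappa=0$, then $d\in D^\star$ by Proposition \ref{prop:info} and Lemma \ref{lem:ref}(a). So let $\kappa>0$. Unstarred symbols refer to the point of Proposition \ref{prop:info}, which has $e\ge0$. By convexity, it suffices to construct a point of $\cR$, marked by stars, with $e^*\le0$. We specify it by $A^*$, $g^*$ and $\gamma^*$.

Put $\hat m_l=m_l-w_l/\kappa\le m_l$. By \eqref{eq:id},
\begin{equation}\label{eq:mhat}
\hat m_l\le m_l-\lambda_l-J_l/\kappa\le A-J_l/\kappa .
\end{equation}
From \eqref{eq:deg} we get $w_{ij}\ge d_i(r_{ij}/r_i-1)-d_j(r_{ij}/r_j-1)$. Since $r_{ij}/r_i-1\ge\kappa/r$, it follows that
\begin{equation}\label{eq:P}
\kappa\hat m_i\le d_j(r_{ij}/r_j-1),\qquad\text{and}\qquad\hat m_i\le m_j\ \text{ if }r_j\ge r_i .
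\end{equation}
Put $F=r_{12}+r_{13}-r=\beta_1+\kappa$ and $\bar A=(r_{12}m_3+r_{13}m_2)/F$. By definition,
\[
J_1=F(A-\bar A)+rg_1+r_{12}\lambda_3+r_{13}\lambda_2-e .
\]
Proposition \ref{prop:info}(a) gives $J_1\ge F(A-\bar A)^+\ge\kappa(A-\bar A)$. So \eqref{eq:mhat} yields
\begin{equation}\label{eq:facet}
\hat m_1\le\bar A .
\end{equation}
Let $A_0=\max(0,\hat m_1,\hat m_2,\hat m_3)$. Then $A_0\le A$ by \eqref{eq:mhat}, and $A_0\le m_1$ by \eqref{eq:P}.

\textbf{Case I: $a_l(A_0-m_l)\le w_l$ for every $l$.} Take $A^*=A_0$, $\gamma^*=0$ and $g_l^*=(A_0-m_l)^+$. Then $\lambda_l^*=(m_l-A_0)^+$, and \eqref{eq:id} gives $J_l^*,S_l^*\ge0$.

If $\lambda_j^*=\lambda_k^*=0$, then $\bar\lambda_{jk}^*\ge\bar\lambda_{jk}\ge0$ because $A_0\le A$. Otherwise $A_0+\lambda_j^*+\lambda_k^*\le m_j+m_k$, and $\bar\lambda_{jk}^*\ge0$ by \eqref{eq:deg}. So the point is in $\cR$.

Since $g_1^*=0$, we have $e^*=r_{13}g_2^*+r_{12}g_3^*-rA_0$. This is nonpositive if $g_2^*$ or $g_3^*$ vanishes. If neither does, then $A_0=\hat m_1$, and $e^*=F(\hat m_1-\bar A)\le0$ by \eqref{eq:facet}.

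\textbf{Case II: Case I does not hold.} Then $\gamma>0$, since $\gamma\le0$ would give $w_l\ge J_l\ge a_lg_l\ge a_l(A_0-m_l)$ for all $l$. Now $J_l\ge0$ forces every $a_l>0$. Together with $\kappa>0$, this means $N_1+N_2<M<N$, so Proposition \ref{prop:info}(b) is available.

Consider the pairs $(A',\gamma')$ with $\gamma'\ge0$ and
\begin{equation}\label{eq:strip}
\hat m_l+\gamma'/a_l\le A'\le m_l+(w_l+\gamma')/a_l,\qquad l=1,2,3 .
\end{equation}
The pair $(A,\gamma)$ is one of them. Indeed, by \eqref{eq:id}, its slacks in the two inequalities are
\[
U_l=J_l/a_l+(J_l+S_l)/\kappa\ge0,\qquad U_l'=\lambda_l+(w_l-J_l)/a_l\ge0 .
\]
Let $(A^*,\gamma^*)$ be such a pair with the least $\gamma^*$. Since Case I fails, $\gamma^*>0$. By minimality there are users $i,j$ with $a_i>a_j$, that is $N_i>N_j$, such that
\begin{equation}\label{eq:tight}
A^*=\hat m_i+\gamma^*/a_i=m_j+(w_j+\gamma^*)/a_j .
\end{equation}
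This pair and these users depend only on $d$. If $N_j=N_k$, we name the two equal receivers so that $k=3$ before invoking Proposition \ref{prop:info}. Then $(i,j,k)$ meets the hypothesis of part (b), with $U=U_i$.

Put $g_l^*=\max(\gamma^*/a_l,\ A^*-m_l)$. For each $l$, both $J_l^*$ and $\lambda_l^*$ are nonnegative and one of them is zero. So \eqref{eq:id} and \eqref{eq:strip} give $S_l^*\ge0$. By \eqref{eq:tight}, $A^*\ge0$, $g_i^*=\gamma^*/a_i$ and $g_j^*=A^*-m_j$.

Write $\delta$ for an unstarred quantity minus its starred version, and put $\mu=1/a_j-1/a_i>0$. From \eqref{eq:tight},
\begin{gather*}
\delta\gamma=(U+U_j')/\mu,\qquad\delta A=U+\delta\gamma/a_i\ge U,\\
\delta g_i=(\delta\gamma+J_i)/a_i,\qquad\delta g_j=\delta A+\lambda_j .
\end{gather*}
Since $\delta\gamma-a_j\delta A=a_jU_j'\ge0$, the definition of $\gamma$ gives
\begin{equation}\label{eq:de}
e-e^*\ge r_{jk}(\delta\gamma+J_i)/a_i+r_{ik}\lambda_j+r_{ij}\delta g_k .
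\end{equation}

\emph{Case II.1: $g_k^*=A^*-m_k$.} Then $\delta g_k=\delta A+\lambda_k\ge U+\lambda_k$. Comparing \eqref{eq:de} with \eqref{eq:b1} gives $e^*\le0$.

\emph{Case II.2: $g_k^*=\gamma^*/a_k$.} Then $\delta g_k=(\delta\gamma+J_k)/a_k$. Put $\theta=r_{jk}/a_i+r_{ij}/a_k$. Comparing \eqref{eq:de} with \eqref{eq:b2} gives
\[
e^*\le U\,(\kappa N_3/N_i-\theta/\mu).
\]
This is nonpositive if $\theta/\mu\ge\kappa N_3/N_i$. If not, we compute $e^*$ directly. By \eqref{eq:tight}, $e^*=\theta\gamma^*-w_j-d_j$ and $0<\mu\gamma^*\le\hat m_i$. Hence, by \eqref{eq:P},
\[
\theta\gamma^*\le\frac{\kappa N_3}{N_i}\,\hat m_i\le\frac{N_3}{N_j}\,d_j\le d_j ,
\]
and again $e^*\le0$.

It remains to check the signs of the $\bar\lambda^*$. For users $l,l'$ with third user $l''$,
\[
\bar\lambda_{ll'}=(1-d_{l''}/r_{l''}-m_l-m_{l'})+A-g_l-g_{l'},
\]
and the bracket is nonnegative by \eqref{eq:deg}. All $\delta g_l$ are nonnegative. So $\bar\lambda^*_{ll'}\ge\bar\lambda_{ll'}\ge0$ whenever $\delta g_l\ge\delta A$. This covers the pairs containing $j$, and all pairs in Case II.1.

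For the pair $\{i,k\}$ in Case II.2, we use $e^*\le0$ and $g_l^*\ge\gamma^*/a_l$. They give $MA^*\ge\gamma^*+\sum_l(M-a_l)\gamma^*/a_l$, and so
\[
A^*-g_i^*-g_k^*\ge\gamma^*(1/a_j-2/M)\ge0,
\]
because $2a_j<N_i+N_j<M$. Thus the starred point lies in $\cR$, and $d\in D^\star$. Since $D^\star$ is closed, $D\subseteq D^\star$.

\subsection{Proof of Corollary \ref{cor:explicit}}\label{sub:cor}

Let $\kappa>0$ and $M\le N_1+N_3$. Then $r_{12}=r_{13}=r=M$, $a_2=a_3=0$ and $\bar A=m_2+m_3$. Inequality \eqref{eq:new} is \eqref{eq:facet} written out, so it is necessary.

Conversely, let $d\in\Dd$ satisfy \eqref{eq:facet}. Put $\gamma=0$ and $g_l=(A-m_l)^+$, so that $\lambda_l=(m_l-A)^+$ and
\[
e=r_{23}g_1+M(g_2+g_3-A).
\]
This function of $A$ is nonpositive at $\min(m_1,m_2+m_3)$ and nonnegative at $m_2+m_3$. Choose a zero $A$ between these values.

By \eqref{eq:P} and \eqref{eq:facet}, $A\ge\hat m_l$, so $\kappa\lambda_l\le w_l$ for all $l$. Also $r_{23}g_1=M(A-g_2-g_3)\le\min(d_2,d_3)$. By \eqref{eq:deg}, $w_{12}\ge a_1d_3/r_{23}\ge a_1g_1$. Hence all $J_l$ and $S_l$ are nonnegative.

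As in Case I, $\bar\lambda_{jk}\ge0$ follows once we know $A\le1-d_i/r_i$. By \eqref{eq:deg}, this holds for $i=1$ because $A\le m_2+m_3$, and for $i=2,3$ because $A\le m_1+\min(d_2,d_3)/r_{23}$. We have found a point of $\cR$ with $e=0$, so $d\in D^\star=D$.

\section{Conclusion}\label{sec:concl}

We have determined the DoF region of the three-user MIMO broadcast channel with delayed CSIT for all antenna numbers. Linear schemes achieve the whole region. The physically degraded bound is exact when $M\le\max(N_1,N/2)$ or $M\ge N$, and it can fail between these values. The new constraints account for the difference between information that two receivers can each use and information that they hold in common. We have not treated four or more users, nor three users with hybrid CSIT and arbitrary antenna numbers. Lemma \ref{lem:level} does not depend on the number of users and may be useful for these problems.

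\end{document}
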